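\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}

\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbf E}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}

\title{Tilting Frobenius push-forwards and a characterization of quadrics}
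\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract:}
Let $X$ be a smooth member of the sum of two very ample linear systems on an
arbitrary smooth projective variety in positive characteristic. For
$\dim X\ge 3$ we find all line bundles on $X$ with a tilting Frobenius
push-forward. They exist only on quadrics. We also show that on a smooth
hypersurface of degree at least $3$ in projective space these push-forwards
are never rigid.

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$, and
we allow $p=2$. A vector bundle $V$ on a smooth projective variety $X$ is
\emph{quasi-exceptional} if it has no self-extensions of positive degree. It
is \emph{tilting} if, in addition, $D^b(X)$ is the smallest thick subcategory
containing $V$. The algebra $\End V$ then has finite global dimension
\cite[Theorem 7.6]{HV}. We write $F$ for the absolute Frobenius morphism, fix
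an integer $s\ge 1$ and put $q=p^s$.

Langer \cite{La} determined when $F^s_*\O_{Q_n}$ is tilting on the smooth
quadric $Q_n\subset\PP^{n+1}$, for $n\ge 3$ and $p>2$. We solve the same
problem with $\PP^{n+1}$ replaced by any smooth projective variety, $\O(2)$
by any product of two very ample line bundles, and the structure sheaf by any
line bundle. Put
$$\mu=p^{s-1}\left\lfloor \frac{(n-2)(p-1)}{2}\right\rfloor,
\qquad I=[\,\mu,\ n(q-1)-q-\mu\,].$$

\begin{Theorem}\label{main}
Let $Y$ be a smooth projective variety of dimension $n+1\ge 4$ with very
ample divisors $A$ and $B$. Let $X\in|A+B|$ be smooth and let $L$ be a line
bundle on $X$. Then $F^s_*L$ is tilting if and only if all of the following
hold:
\begin{enumerate}
\item $Y\simeq\PP^{n+1}$ and $X$ is a quadric in it,
\item $L\simeq\O_X(a+tq)$ for some integers $a,t$ with $0\le a\le q-n$,
\item exactly one integer in $I$ is congruent to $a$ modulo $q$.
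\end{enumerate}
\end{Theorem}

The main point is the necessity of the first condition. We also prove it for
bundles of any rank restricted from $Y$, and then for every $n\ge1$ (Theorem
\ref{only-quadrics}). The other two conditions are read off from the
decomposition of $F^s_*\O_{Q_n}(a)$, due to Langer \cite{La} and Achinger
\cite{Ac}. For the structure sheaf we find that their list is complete in a
much larger class of varieties.

\begin{Corollary}\label{ci}
Let $X$ be a smooth variety of dimension $n\ge3$ that is a complete
intersection of a smooth projective variety in $\PP^N$ with hypersurfaces, at
least one of which has degree greater than $1$. Then $F^s_*\O_X$ is tilting
if and only if $X\simeq Q_n$ and we are in one of these cases:
\begin{enumerate}
\item $s=1$ and $p>n$,
\item $s=2$, $n=4$ and $p\le3$,
\item $s\ge2$, $n$ is odd and $p\ge n$.
\end{enumerate}
\end{Corollary}

Linear sections have to be excluded. By Samokhin's theorem \cite{Sa}, for
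large $p$ the bundle $F_*\O$ is tilting on the point-hyperplane incidence
variety, which is a hyperplane section of $\PP^m\times\PP^m$.

The closest earlier results are due to Mallory \cite{Ma}. By computing Euler
characteristics he showed that $F^s_*\O_X$ is not quasi-exceptional on del
Pezzo surfaces of degree at most $4$ and, for $s\gg0$, on Fano threefolds
with $(-K_X)^3<24$. He conjectured that $F^s_*\O_X$ is never tilting if
$H^1(X,T_X)\ne0$. Since $H^1(Q_n,T_{Q_n})=0$, the results above confirm this
for all the varieties to which they apply. For complete intersections in
projective space there is also a known obstruction coming from Hodge numbers,
but it does not apply to even-dimensional intersections of two quadrics (see
\cite[Section 2.3]{Ge}).

For hypersurfaces in projective space we prove much more than the failure of
the tilting property.

\begin{Theorem}\label{non-vanishing}
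Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge3$ and
dimension $n\ge2$. Then for every integer $a$ we have
$$\Ext^i(F^s_*\O_X(a),F^s_*\O_X(a))\ne0\qquad\text{for }\
1\le i\le\min\Big\{n,\ \frac{(n+1)(d-2)}{d}\Big\}.$$
This range always contains $i=1$.
\end{Theorem}

Let $\D^s_X$ be the sheaf of differential operators that are linear over
$q$-th powers. For $a=0$ the theorem gives $H^1(X,\D^s_X)\ne0$. So the
derived localization theorem for $\D^s_X$ studied in \cite{HKR,La} fails on
these hypersurfaces for all $p$ and $s$. We make no claim about the
cohomology of $\D_X=\bigcup\D^s_X$; for quadrics see \cite{La,Ra}.

We do not know whether $F^s_*\O_X$ can be quasi-exceptional on a Fano
complete intersection that is not a hypersurface in its linear span. We also
do not prove Mallory's conjecture in general.

\medskip

In Section 1 we show that a tilting Frobenius push-forward forces the
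monodromy of $|A+B|$ to permute a basis of the cohomology of $X$. Galois
actions on exceptional collections are used in a similar way over non-closed
fields (see, e.g., \cite{BDM}). In Section 2 we show that such a basis exists
only for quadrics. For this we use Katz's method of computing moments of a
monodromy group by counting points \cite{K1,K2}. Section 3, which is
independent of the first two, contains the proof of Theorem
\ref{non-vanishing}. In Section 4 we treat quadrics and deduce Theorem
\ref{main} and Corollary \ref{ci}.

\section{Tilting bundles}

Fix a prime $\ell\ne p$. For a smooth projective variety $X$ over an
algebraically closed field we write $H^j(X)$ for its \'etale cohomology with
coefficients in $\QQ_\ell$, and we put $\HH(X)=\bigoplus_iH^{2i}(X)(i)$.

\subsection{Tilting bundles and cohomology}

The two lemmas in this subsection are standard. We include the proofs.

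\begin{Lemma}\label{basis}
Let $V$ be a tilting bundle on $X$ and let $V_1,\dots,V_m$ represent the
isomorphism classes of its indecomposable summands. Then:
\begin{enumerate}
\item the classes $[V_i]$ form a basis of $K_0(X)$,
\item the classes $\ch V_i$ form a basis of $\HH(X)$, and $H^j(X)=0$ for odd $j$,
\item $H^i(X,\O_X)=0$ for $i>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By tilting theory $D^b(X)$ is the homotopy category of bounded complexes of
direct sums of the $V_i$. This gives 1.

The bundle $V^*\boxtimes V$ is tilting on $X\times X$. Its summands
$V_i^*\boxtimes V_j$ have local endomorphism algebras, so they are
indecomposable. Hence $[\O_\Delta]=\sum c_{ij}[V_i^*\boxtimes V_j]$ for some
integers $c_{ij}$. The diagonal acts as the identity on cohomology, so by the
Grothendieck--Riemann--Roch theorem every $\alpha\in H^*(X)$ satisfies
$$\alpha=\sum_{i,j}c_{ij}\Big(\int_X\alpha\,\ch(V_i^*)\td(X)\Big)\ch V_j$$
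(we ignore Tate twists). Thus the $\ch V_j$ span $H^*(X)$. The action on
$K_0(X)$ gives $[V_h]=\sum c_{ij}\chi(V_i,V_h)[V_j]$, so the matrix
$(\chi(V_i,V_h))$ is invertible. By Riemann--Roch the $\ch V_h$ are then
linearly independent. This proves 2.

We have $\Ext^i(V^*\boxtimes V,\O_\Delta)=\Ext^i(V,V)=0$ for $i\ne0$. So
$\O_\Delta$ has a left resolution by sums of the bundles
$V_i^*\boxtimes V_j$. Their restrictions to the diagonal have no higher
cohomology. Hence $L\Delta^*\O_\Delta$ has no hypercohomology in positive
degrees. Since $\O_X$ is a direct summand of this complex, we get 3.
\end{proof}

\begin{Lemma}\label{open}
Let $R$ be a noetherian local $k$-algebra that is a domain with residue field
$k$, and let $\Omega$ be an algebraic closure of its fraction field. Let
$\X\to\Spec R$ be smooth and projective, and let $\E$ be a vector bundle on
$\X$. If $F^s_*(\E_k)$ is tilting on $\X_k$, then $F^s_*(\E_\Omega)$ is
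tilting on $\X_\Omega$.
\end{Lemma}

\begin{proof}
Let $\V$ be the push-forward of $\E$ by the relative Frobenius morphism
$\X\to\X^{(s)}$. It is a vector bundle whose formation commutes with base
change. Over an algebraically closed field the relative and absolute
Frobenius morphisms differ by an isomorphism of schemes. So $\V_k$ is
tilting, and we must show that $\V_\Omega$ is tilting.

By cohomology and base change, $R\Hom(\V,\V)$ is a finite free $R$-algebra
$\Lambda$ placed in degree $0$. In particular, $\V_\Omega$ is
quasi-exceptional. Let $\O(1)$ be ample on $\X^{(s)}$, and let $C_i$ be the
cone of
$$R\Hom(\V,\O(i))\otimes^L_\Lambda\V\longrightarrow\O(i).$$
This is a bounded above complex with coherent cohomology, and its formation
commutes with derived base change. It vanishes on the closed fibre because
$\V_k$ is tilting. Nakayama's lemma and properness give $C_i=0$. So the
localizing subcategory generated by $\V_\Omega$ contains every $\O(i)$, and
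hence it is the whole derived category of quasi-coherent sheaves. By the
theorem of Ravenel and Neeman \cite[Theorem 2.1.2]{BV}, the thick subcategory
generated by $\V_\Omega$ contains all perfect complexes.
\end{proof}

\subsection{Monodromy of a linear system}\label{setup}

Let $Y$ be a smooth projective variety of dimension $n+1\ge2$ with very ample
divisors $A$ and $B$, and let $X\in|A+B|$ be smooth. We call a vector bundle
$E$ on $X$ \emph{admissible} if
\begin{itemize}
\item[(a)] $E$ is the restriction of a vector bundle on $Y$, or
\item[(b)] $n\ge3$ and $E$ is a line bundle.
\end{itemize}
Fix such a bundle. All these data, including the extension of $E$ in case
(a), are defined over the spectrum $T$ of a finitely generated
$\FF_p$-subalgebra of $k$. After shrinking $T$ we may assume that $T$ is
smooth, that the models $\Y$ of $Y$ and $X_T$ of $X$ are smooth and projective
over $T$ with geometrically connected fibres, that $A$ and $B$ are relatively
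very ample, and that $H^0(\Y,A+B)$ is free and commutes with base change.

In the affine space over $T$ of sections of $A+B$, let $\U$ be the open
subscheme of sections defining a smooth divisor. It is integral and normal.
Let $\pi:\X\to\U$ be the universal divisor. The group $\pi_1(\U)$ acts on the
cohomology of a geometric fibre of $\pi$.

\begin{Proposition}\label{permutation}
If $F^s_*E$ is tilting, then a geometric fibre of $\pi$ has no odd
cohomology, and its space $\HH$ has a basis permuted by $\pi_1(\U)$.
\end{Proposition}

\begin{proof}
The equation of $X$ is a $k$-point of $\U\times_T\Spec k$. Let $R$ be the
completed local ring at this point, and let $\Omega$ be an algebraic closure
of its fraction field. Then $\Omega$ contains the function field $K$ of $\U$.

The bundle $E$ extends to a bundle $\E$ on $\X_R$. In case (a) we pull it
back from $\Y$. In case (b) we use $H^2(X,\O_X)=0$ (Lemma \ref{basis}) and
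Grothendieck's existence theorem. By Lemma \ref{open} the bundle
$V=F^s_*(\E_\Omega)$ is tilting, so Lemma \ref{basis} applies to $\X_\Omega$.

The group ${\rm Aut}(\Omega/K)$ acts on the scheme $\X_\Omega$. It surjects
onto $\pi_1(\U)$ and acts on $\HH(\X_\Omega)$ through this quotient. The
Chern character is equivariant. We claim that
$\sigma^*\E_\Omega\simeq\E_\Omega$ for every $\sigma\in{\rm Aut}(\Omega/K)$.

In case (a) this holds because $\E_\Omega$ is defined over $K$. In case (b)
the weak Lefschetz theorem identifies the second cohomology sheaves of $X_T$
and $\Y$ over $T$. Hence $c_1(E)$ defines a global section of
$R^2\pi_*\QQ_\ell(1)$ over $\U$. This section agrees with $c_1(\E)$ at the
closed point of $\Spec R$, and therefore at the generic point. So
$\ch\E_\Omega$ is fixed by $\sigma$. By Lemma \ref{basis} the Chern character
is injective on $K_0(\X_\Omega)$. Thus $[\sigma^*\E_\Omega]=[\E_\Omega]$, and
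taking determinants proves the claim.

The absolute Frobenius commutes with all automorphisms of a scheme, so
$\sigma^*V\simeq V$. Hence $\sigma$ permutes the isomorphism classes of
indecomposable summands of $V$. Their Chern characters form the required
basis.
\end{proof}

\section{Moments of vanishing cohomology}

Until the last theorem of this section, $Y$ is a smooth projective
geometrically connected variety of dimension $n+1\ge2$ over a finite field
$\FF$, with very ample divisors $A$ and $B$. Let $W$ be the affine space of
sections of $A+B$, and let $X_f$ be the zero scheme of $f\in W$. By Bertini's
theorem the sections defining a smooth divisor form a dense open subset
$U\subset W$. Cohomology and Betti numbers are taken over $\overline\FF$.

For a finite extension $\FF_r$ of $\FF$ and $f\in W(\FF_r)$ put
$$\nu(f)=r^{-n/2}\big(\#X_f(\FF_r)-r^{-1}\#Y(\FF_r)\big).$$

\begin{Lemma}\label{moments}
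Assume that $A^{n+1}>1$. As $r\to\infty$, the averages of $\nu$, $\nu^2$ and
$\nu^3$ over $U(\FF_r)$ tend to $0$, $1$ and $0$, respectively.
\end{Lemma}

\begin{proof}
Let $\EE$ denote the average over the whole of $W(\FF_r)$. For
$y\in Y(\FF_r)$ let $\epsilon_y$ be the indicator function of the condition
$f(y)=0$, minus $r^{-1}$. Then $\nu=r^{-n/2}\sum_y\epsilon_y$. We have
$\EE(\epsilon_y)=0$ and $\EE(\epsilon_y^j)=r^{-1}+O(r^{-2})$ for $j=2,3,4$.

Given distinct points $y_1,y_2,y_3$, choose a section of $A$ vanishing at
$y_1$ and a section of $B$ vanishing at $y_2$, both non-zero at $y_3$. Their
product shows that any three points impose independent conditions on $W$. So
any three of the variables $\epsilon_y$ are independent. Since
$\#Y(\FF_r)=r^{n+1}(1+o(1))$, expanding the powers of $\nu$ gives
\begin{equation}\label{three}
\EE(\nu)=0,\qquad \EE(\nu^2)=1+o(1),\qquad \EE(\nu^3)=O(r^{-n/2}).
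\end{equation}

To discard the singular divisors we show that $\EE(\nu^4)=O(1)$. In the
expansion of $\EE((\sum\epsilon_y)^4)$, the terms involving at most three
distinct points contribute $O(r^{2n})$. Four distinct points contribute $0$
if they impose independent conditions on $W$, and $r^{-3}-r^{-4}$ otherwise.
So it suffices to show that there are $O(r^{2n+3})$ dependent quadruples
$(y_1,\dots,y_4)$.

For such a quadruple, a section vanishing at three of the points vanishes at
the fourth. Embed $Y$ by $|A|$. Suppose that $y_4$ is not on the line
$\overline{y_1y_2}$. Then there are a section of $A$ vanishing at $y_1,y_2$
and a section of $B$ vanishing at $y_3$, both non-zero at $y_4$, which is a
contradiction. Hence $y_4$, and likewise $y_3$, lies on $\overline{y_1y_2}$.

A line not contained in $Y$ meets $Y$ in a bounded number of points. Such
lines therefore give $O(r^{2n+2})$ quadruples. As $A^{n+1}>1$, the variety
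$Y$ is not a linear space. So the pairs $(y_1,y_2)$ with
$\overline{y_1y_2}\subset Y$ form a proper closed subset of
$(Y\times Y)\setminus\Delta$. There are $O(r^{2n+1})$ of them, and they give
$O(r^{2n+3})$ quadruples. This proves the bound.

The complement of $U(\FF_r)$ in $W(\FF_r)$ has density $O(r^{-1})$. By
H\"older's inequality, its contribution to $\EE(|\nu|^j)$ is $O(r^{j/4-1})$
for $j\le3$. The lemma now follows from (\ref{three}).
\end{proof}

\begin{Lemma}\label{betti}
If $n=2m$ and $X\in|A+B|$ is smooth, then
$$b_n(X)-b_n(Y)\ge A^mB^m(A+B)-1.$$
\end{Lemma}

\begin{proof}
We work over $\overline\FF$ and use induction on $m$. The statement also
makes sense for $m=0$, when $Y$ is a curve, and then equality holds.

For $m\ge1$ choose general $Y_A\in|A|$ and $Y_B\in|B|$. Put $Y'=Y_A\cap Y_B$
and $X'=X\cap Y'$. These are smooth, and $Y'$ is connected. We have the
identity
$$\frac{A+B}{1+A+B}=\frac A{1+A}+\frac B{1+B}-\frac{2AB}{(1+A)(1+B)}
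+\frac{AB(A+B)}{(1+A)(1+B)(1+A+B)}.$$
Multiplying by $c(T_Y)$ and integrating, we get a relation between
topological Euler characteristics:
$$\eu(X)=\eu(Y_A)+\eu(Y_B)-2\eu(Y')+\eu(X').$$
By the weak Lefschetz theorem and Poincar\'e duality it reduces to
$$b_n(X)=b_n(Y_A)+b_n(Y_B)+2\big(b_{n-1}(Y')-b_{n-1}(Y)\big)
+b_{n-2}(X')-2b_{n-2}(Y).$$
Weak Lefschetz also gives $b_n(Y_A),b_n(Y_B)\ge b_n(Y)$,
$b_{n-1}(Y')\ge b_{n-1}(Y)$ and $b_{n-2}(Y')=b_{n-2}(Y)$. The hard Lefschetz
theorem \cite[Th\'eor\`eme 4.1.1]{D2} gives $b_n(Y)\ge b_{n-2}(Y)$. Therefore
$$b_n(X)-b_n(Y)\ge b_{n-2}(X')-b_{n-2}(Y'),$$
and we apply the induction hypothesis to $X'\subset Y'$.
\end{proof}

\begin{Proposition}\label{no-basis}
Assume that $A^{n+1}>1$, and let $f$ be a geometric point of $U$. If $n$ is
odd, then $H^n(X_f)\ne0$. If $n$ is even, then no basis of $\HH(X_f)$ is
permuted by $\pi_1(U)$.
\end{Proposition}

\begin{proof}
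The Gysin map $H^j(X_f)\to H^{j+2}(Y)(1)$ is bijective for $j>n$ and
surjective for $j=n$. For $j=n$ its kernel is the vanishing cohomology $M$, a
representation of $\pi_1(U)$ of dimension $b_n(X_f)-b_n(Y)$.

For $f\in U(\FF_r)$ let $\phi_f$ be the geometric Frobenius at $f$. We apply
the trace formula to $X_f$ and to $Y$. In $\nu(f)$ the terms with $j>n$
cancel. By Deligne's theorem \cite{D1}, the traces on $H^j(X_f)$ and
$H^{j+2}(Y)(1)$ for $j<n$ are $O(r^{(n-1)/2})$. So, uniformly in $f$,
\begin{equation}\label{trace}
\nu(f)=(-1)^nr^{-n/2}\tr(\phi_f\,|\,M)+O(r^{-1/2}).
\end{equation}
The second moment in Lemma \ref{moments} now shows that $M\ne0$. This settles
the case of odd $n$.

Let $n=2m$, and suppose that $\pi_1(U)$ permutes a basis of $\HH=\HH(X_f)$.
Then it acts through a finite group $G$. After a finite extension of $\FF$,
we may assume that the geometric fundamental group surjects onto $G$. From
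now on we write $M$ for the subspace $M(m)\subset\HH$. By (\ref{trace}) and
the Chebotarev density theorem, the average of $\nu^j$ over $U(\FF_r)$ tends to
$$\frac1{|G|}\sum_{g\in G}\tr(g\,|\,M)^j=\dim(M^{\otimes j})^G.$$
Lemma \ref{moments} gives
\begin{equation}\label{inv}
M^G=0,\qquad\dim(M^{\otimes2})^G=1,\qquad(M^{\otimes3})^G=0.
\end{equation}

The restriction and Gysin maps identify $\HH/M$ with a sum of cohomology
groups of $Y$, so $G$ acts trivially on $\HH/M$. Since $M^G=0$, the space $M$
is the sum of the non-trivial isotypic components of $\HH$. In other words,
$M$ consists of the vectors whose coordinates sum to zero on each $G$-orbit
in the basis.

For an orbit $\{w_1,\dots,w_h\}$ put $v_i=w_i-\frac1h\sum_jw_j\in M$. The
tensor $\sum v_i^{\otimes3}$ is invariant, and its coefficient at
$w_1^{\otimes3}$ is $(h-1)(h-2)/h^2$. By (\ref{inv}) we get $h\le2$. Thus $M$
is a sum of characters of order $2$, and (\ref{inv}) forces $\dim M=1$.

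Lemma \ref{betti} now gives $A^{m+1}B^m=1$. By the Khovanskii--Teissier
inequality \cite[Theorem 1.6.1 and Remark 1.6.5]{Lz},
$$1=(A^{m+1}B^m)^{n+1}\ge(A^{n+1})^{m+1}(B^{n+1})^m.$$
This contradicts $A^{n+1}>1$.
\end{proof}

We now return to the field $k$.

\begin{Theorem}\label{only-quadrics}
Let $Y$ be a smooth projective variety of dimension $n+1\ge2$ with very ample
divisors $A$ and $B$, and let $X\in|A+B|$ be smooth. If $F^s_*E$ is tilting
for some admissible bundle $E$ on $X$, then $Y\simeq\PP^{n+1}$ and both $A$
and $B$ are in the hyperplane class.
\end{Theorem}

\begin{proof}
Choose $T$ and $\U$ as in Subsection \ref{setup}. The fibre of $\U$ over a
closed point of $T$ is a variety $U$ over a finite field, of the kind
considered above. The action of $\pi_1(U)$ on cohomology factors through
$\pi_1(\U)$, and intersection numbers are constant over $T$. So Propositions
\ref{permutation} and \ref{no-basis} imply $A^{n+1}=1$. By symmetry
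$B^{n+1}=1$. Hence each of $|A|$ and $|B|$ embeds $Y$ as a linear space.
\end{proof}

\section{Non-vanishing theorems}

In this section $X=(f=0)\subset\PP=\PP^{n+1}$ is a smooth hypersurface of
degree $d\ge3$, and $n\ge2$. We put
$$V_a=F^s_*\O_X(a),\qquad e=q+d-2,\qquad\rho=(d-2)(n+q).$$
We construct $n$ extension classes from differential operators of order
$q-1$, and we show that their product is non-zero by computing its symbol.

\subsection{Symbols}

Let $\D_m(a,b)$ be the sheaf of differential operators
$\O_X(a)\to\O_X(b)$ of order at most $m$. The symbol of order $m$ maps it
onto $\Gamma^mT_X(b-a)$, where $\Gamma^mT_X=({\rm Sym}^m\Omega_X)^*$ is the
divided power. Composition of operators corresponds to multiplication in the
divided power algebra. We denote divided powers by $\xi^{[m]}$.

Let $\D^s(a,b)$ be the sheaf of additive maps $\O_X(a)\to\O_X(b)$ that are
linear over $q$-th powers. Then
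$$\Ext^j(V_a,V_b)=H^j(X,\D^s(a,b)),$$
and Yoneda products are cup products. In local coordinates, $\D^s(a,b)$ has a
basis consisting of the operators
$\partial_1^{[\alpha_1]}\cdots\partial_n^{[\alpha_n]}$ with all $\alpha_i<q$.
Hence
$$\D_{q-1}(a,b)\subset\D^s(a,b)\subset\D_{n(q-1)}(a,b).$$
The symbol of order $n(q-1)$, which we call the \emph{top symbol}, maps
$\D^s(a,b)$ onto $\N(b-a)$ for a line subbundle
$\N\subset\Gamma^{n(q-1)}T_X$. In particular, the product of any $n$ local
sections of $\Gamma^{q-1}T_X$ lies in $\N$.

Since $\N$ does not depend on coordinates, its fibre at $x$ is spanned by
$v_1^{[q-1]}\cdots v_n^{[q-1]}$ for any basis $v_1,\dots,v_n$ of $T_xX$. The
group ${\rm GL}(T_xX)$ acts on this line by a character of degree $n(q-1)$,
which must be $\det^{q-1}$. Therefore
\begin{equation}\label{N}
\N\simeq\omega_X^{1-q},\qquad \N(n(1-q))\simeq\O_X((q-1)(2-d)),\qquad
\N(-ne)\simeq\omega_X(-\rho).
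\end{equation}

\subsection{Classes attached to polar divisors}

Choose general homogeneous coordinates $x_0,\dots,x_{n+1}$. For $1\le i\le n$
put $f_i=\partial f/\partial x_i$, and let $P_i\subset X$ be the divisor of
$f_i$. The partial derivatives of $f$ have no common zero on $X$, so the
scheme $Z=P_1\cap\dots\cap P_n$ is finite and non-empty. By Bertini's theorem
the linear space $\Pi=(x_0=x_{n+1}=0)$ is transversal to $X$. The tangent
hyperplane of $X$ at a point of $Z$ contains $\Pi$. Hence
$Z\cap\Pi=\emptyset$.

The vector field $\xi_i=\partial/\partial x_i\in H^0(T_\PP(-1))$ is tangent
to $X$ along $P_i$. So $\xi_i^{[q-1]}$ restricts to a section of
$\Gamma^{q-1}T_X(1-q)|_{P_i}$. Let
$$\theta_i\in H^1(X,\Gamma^{q-1}T_X(-e))$$
be its coboundary with respect to the sequence
$0\to\O_X(1-d)\to\O_X\to\O_{P_i}\to0$.

\begin{Lemma}\label{lift}
For every integer $a$, the class $\theta_i$ is the symbol of a class
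$u_i\in H^1(X,\D_{q-1}(a,a-e))$.
\end{Lemma}

\begin{proof}
The Hasse derivative of order $q-2$ with respect to $x_i$, followed by
restriction to $X$, is a differential operator
$$\delta:\O_\PP(a-d)\to\O_X(a-e)$$
with symbol $\xi_i^{[q-2]}$.

Near a point of $X$, trivialize $\O_\PP(1)$ and choose coordinates
$t,y_1,\dots,y_n$ on $\PP$ with $t$ corresponding to $f$. The differential
operators $\O_\PP\to\O_X$ have the $\O_X$-basis
$\partial_t^{[j]}\partial_y^{[\beta]}$. Precomposition with multiplication by
$t$ lowers $j$ by one if $j>0$. It kills the basis elements with $j=0$, which
span the differential operators on $X$.

So on the members of an open covering we can find operators
$\alpha_\lambda:\O_\PP(a)\to\O_X(a-e)$ of order at most $q-1$ with
$\alpha_\lambda\circ f=\delta$. The differences
$\alpha_\lambda-\alpha_{\lambda'}$ form a cocycle with values in
$\D_{q-1}(a,a-e)$.

Let $\gamma_\lambda$ be the symbol of $\alpha_\lambda$, a local section of
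$\Gamma^{q-1}(T_\PP|_X)(-e)$. Consider the contraction with $df$,
$$\Gamma^{q-1}(T_\PP|_X)\to\Gamma^{q-2}(T_\PP|_X)(d).$$
Its kernel is $\Gamma^{q-1}T_X$. It sends $\gamma_\lambda$ to $\xi_i^{[q-2]}$,
and it sends $\xi_i^{[q-1]}$ to $f_i\,\xi_i^{[q-2]}$. Hence
$\xi_i^{[q-1]}-f_i\gamma_\lambda$ is a local section of
$\Gamma^{q-1}T_X(1-q)$ extending $\xi_i^{[q-1]}|_{P_i}$. It follows that, up
to sign, $\theta_i$ is represented by the cocycle
$\gamma_\lambda-\gamma_{\lambda'}$. This is the symbol of
$\alpha_\lambda-\alpha_{\lambda'}$.
\end{proof}

\begin{Lemma}\label{product}
The product $\theta_1\cdots\theta_n\in H^n(X,\N(-ne))$ is non-zero.
\end{Lemma}

\begin{proof}
Put $\N'=\N(n(1-q))$. The tensor product of the $n$ complexes
$\O_X(1-d)\to\O_X$ given by $f_1,\dots,f_n$ is the Koszul resolution of
$\O_Z$. Tensoring it with $\N'$, we get
$$0\to K_n\to\dots\to K_0\to\N'|_Z\to0,\qquad
K_j=\N'(j(1-d))^{\oplus\binom nj}.$$
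In the derived category, $\theta_i$ is the composition
$$\O_X\to\Gamma^{q-1}T_X(1-q)|_{P_i}\to\Gamma^{q-1}T_X(-e)[1].$$
Take the derived tensor product of these $n$ compositions and apply the
multiplication $(\Gamma^{q-1}T_X)^{\otimes n}\to\N$. This shows that, up to
sign, $\theta_1\cdots\theta_n$ is the image of
$$\zeta=\xi_1^{[q-1]}\cdots\xi_n^{[q-1]}\in H^0(\N'|_Z)$$
under the iterated coboundary $H^0(\N'|_Z)\to H^n(K_n)$.

The fields $\xi_1,\dots,\xi_n$ are linearly independent outside $\Pi$, so
they form a basis of $T_zX$ at each $z\in Z$. Thus $\zeta\ne0$.

By (\ref{N}) and the assumption $d\ge3$, we have $H^0(K_0)=0$. Since $X$ is a
hypersurface, we also have $H^j(K_j)=0$ for $0<j<n$. So the iterated
coboundary is injective.
\end{proof}

\subsection{Proof of Theorem \ref{non-vanishing}}

Let $R$ be the homogeneous coordinate ring of $X$, and put
$M_a=\bigoplus_tH^0(V_a(t))$. The twists $V_a(t)\simeq V_{a+tq}$ have no
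intermediate cohomology, so $M_a$ is a graded $R$-module of depth $n+1$.
Hence the natural map
$$\Ext^j_R(M_a,M_b)_0\to\Ext^j_X(V_a,V_b)$$
is bijective for $j<n$ and injective for $j=n$. These maps preserve products.
As $n\ge2$, Lemma \ref{lift} gives classes $u_i\in\Ext^1_R(M_a,M_{a-e})_0$
for all $a$.

We claim that
\begin{equation}\label{range}
\Ext^j_R(M_a,M_{a-je+c})_0\ne0\qquad
\text{for }1\le j\le n\text{ and }0\le c\le\rho.
\end{equation}
By Lemma \ref{product}, (\ref{N}) and Serre duality, there is a monomial $g$
of degree $\rho$ with $g\,\theta_1\cdots\theta_n\ne0$ in $H^n(X,\omega_X)$.
Write $g=g''g'$ with $\deg g'=c$, and consider the product
$$(g''u_n\cdots u_{j+1})\cdot(g'u_j\cdots u_1),$$
where each $u_i$ is taken with the twist that makes the composition defined.
Its top symbol is $\pm g\,\theta_1\cdots\theta_n\ne0$. So the second factor
is non-zero, which proves (\ref{range}).

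The minimal resolution of $M_a$ over the hypersurface ring $R$ is periodic of
period $2$ in positive homological degrees, with a degree shift by $d$
\cite{Ei}. Since $M_b(d)\simeq M_{b+qd}$, for $i\ge1$ and $h\ge0$ we get
$$\Ext^i_R(M_a,M_a)_0\simeq\Ext^{i+2h}_R(M_a,M_{a-hqd})_0.$$
Let $i$ be in the range given in the theorem. By (\ref{range}) it suffices to
find an integer $h$ with $0\le h\le h_0=\lfloor(n-i)/2\rfloor$ such that
$$c(h)=(i+2h)e-hqd=ie-h(q-2)(d-2)$$
lies in $[0,\rho]$. We have $h_0\ge(n-1-i)/2$ and $id\le(n+1)(d-2)$, so
$$c(h_0)\le\frac{iqd-(n-1)(q-2)(d-2)}2\le(d-2)(q+n-1)\le\rho.$$
Let $h\ge0$ be the smallest integer with $c(h)\le\rho$. Then $h\le h_0$.
Since $c(0)>0$ and $(q-2)(d-2)\le\rho$, we also have $c(h)\ge0$. \qed

\section{Frobenius push-forwards on quadrics}

Let $n\ge3$. Following \cite{La}, let $S_n$ be the spinor bundle on $Q_n$ for
odd $n$, and the sum of the two spinor bundles for even $n$. We use the
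following facts, which hold in all characteristics (see \cite{La,Ac}).

The twists of $S_n$ have no intermediate cohomology, and every bundle with
this property is a sum of line bundles and twisted spinor bundles. We have
$S_n^*\simeq S_n(1)$. The module $\bigoplus_tH^0(S_n(t))$ is generated in
degree $1$. Finally, there are non-split exact sequences
\begin{equation}\label{spin}
0\to S_n(t)\to\O_{Q_n}(t)^{\oplus2^{\lfloor n/2\rfloor+1}}\to S_n(t+1)\to0.
\end{equation}

\begin{Theorem}[{Achinger \cite[Theorems 2 and 3]{Ac}}]\label{achinger}
The bundle $F^s_*\O_{Q_n}(a)$ is a direct sum of bundles of the form
$\O_{Q_n}(-t)$ and $S_n(-t)$. The bundle $\O_{Q_n}(-t)$ occurs if and only if
$0\le a+tq\le n(q-1)$. The bundle $S_n(-t)$ occurs if and only if
$a+tq\in I$.
\end{Theorem}

\begin{Corollary}\label{quadric}
Let $0\le a<q$. Then $V=F^s_*\O_{Q_n}(a)$ is tilting if and only if
$a\le q-n$ and exactly one integer in $I$ is congruent to $a$ modulo $q$.
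\end{Corollary}

\begin{proof}
By Theorem \ref{achinger}, the line bundle summands of $V$ are among
$\O,\dots,\O(1-n)$, and all of these occur exactly when $a\le q-n$. The
integers $t$ for which $S_n(-t)$ occurs form an interval contained in
$[0,n-2]$.

Suppose that $V$ is tilting. By (\ref{spin}), at most one twist of $S_n$
occurs. By Lemma \ref{basis}, the number of non-isomorphic indecomposable
summands of $V$ is $n+1$ for odd $n$ and $n+2$ for even $n$. So all $n$ line
bundles and exactly one twist of $S_n$ occur.

Conversely, suppose that the summands are $\O,\dots,\O(1-n)$ and one bundle
$S_n(-t)$ with $0\le t\le n-2$. This is a form of Kapranov's collection
\cite{Kap}. We check that it is full and strong in any characteristic.

The higher $\Ext$ groups involving a line bundle vanish by Serre duality and
the facts listed above. For $0<i\le n$, the sequences (\ref{spin}) embed
$\Ext^i(S_n,S_n)$ into
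$$\Ext^n(S_n,S_n(i-n))\simeq\Hom(S_n(1),S_n(1-i))^*.$$
This group is zero, as $S_n(1)$ is globally generated and $S_n(1-i)$ has no
sections. So $V$ is quasi-exceptional.

Let $\mathcal T$ be the thick subcategory generated by $V$. By (\ref{spin})
it contains $S_n(1-n)$. The linear resolution of $k$ over the coordinate ring
of $Q_n$ gives an exact sequence
$$0\to G\to\O(1-n)^{\oplus\beta_n}\to\dots\to\O(-1)^{\oplus\beta_2}
\to\O^{\oplus(n+2)}\to\O(1)\to0,$$
where $G$ comes from a maximal Cohen--Macaulay module generated in degree
$n$. So each indecomposable summand of $G$ is either $\O(-n)$ or a summand of
$S_n(1-n)$. The sequence shows that $H^n(G)=0$, which excludes $\O(-n)$. Hence
$\O(1)\in\mathcal T$. The Koszul complex of $n+1$ linear forms with no common
zero on $Q_n$ now shows that $\mathcal T$ contains every $\O(j)$. Therefore
$\mathcal T=D^b(Q_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
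The line bundle $L$ is admissible, so the first condition is necessary by
Theorem \ref{only-quadrics}. On $Q_n$ we can write $L\simeq\O(a+tq)$ with
$0\le a<q$, and then $F^s_*L\simeq(F^s_*\O(a))(t)$. It remains to apply
Corollary \ref{quadric}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ci}]
Suppose that $F^s_*\O_X$ is tilting. By Lemma \ref{open}, the same holds for
the geometric generic complete intersection $X'$ of the same multidegree in
the same ambient variety. Omit an equation of $X'$ of degree $d\ge2$. By
Bertini's theorem the remaining equations define a smooth variety $Y$. Apply
Theorem \ref{only-quadrics} to $X'\subset Y$, with $A$ and $B$ corresponding
to $\O_Y(1)$ and $\O_Y(d-1)$. It shows that $Y$ is a linear space and $d=2$.
Thus $\deg X=\deg X'=2$, and $X$ is a quadric.

For $X=Q_n$ the three cases are those found by Langer \cite{La} for $p>2$ and
by Achinger \cite{Ac} for $p=2$. They are the case $a=0$ of Corollary
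\ref{quadric}.
\end{proof}

\begin{thebibliography}{HKR}

\bibitem[Ac]{Ac} P. Achinger, Frobenius push-forwards on quadrics,
\emph{Comm. Algebra} 40 (2012), 2732--2748; arXiv:1005.0594.

\bibitem[BDM]{BDM} M. Ballard, A. Duncan, P. McFaddin, On derived categories
of arithmetic toric varieties, \emph{Ann. K-Theory} 4 (2019), 211--242.

\bibitem[BV]{BV} A. Bondal, M. Van den Bergh, Generators and representability
of functors in commutative and noncommutative geometry,
\emph{Mosc. Math. J.} 3 (2003), 1--36.

\bibitem[D1]{D1} P. Deligne, La conjecture de Weil. I,
\emph{Publ. Math. IH\'ES} 43 (1974), 273--307.

\bibitem[D2]{D2} P. Deligne, La conjecture de Weil. II,
\emph{Publ. Math. IH\'ES} 52 (1980), 137--252.

\bibitem[Ei]{Ei} D. Eisenbud, Homological algebra on a complete intersection,
with an application to group representations,
\emph{Trans. Amer. Math. Soc.} 260 (1980), 35--64.

\bibitem[Ge]{Ge} V. G\'elinas, Contributions to the stable derived categories
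of Gorenstein rings, arXiv:2610.32074.

\bibitem[HKR]{HKR} Y. Hashimoto, M. Kaneda, D. Rumynin, On localization of
$\overline D$-modules, \emph{Contemp. Math.} 413 (2006), 43--62.

\bibitem[HV]{HV} L. Hille, M. Van den Bergh, Fourier--Mukai transforms, in
\emph{Handbook of tilting theory}, London Math. Soc. Lecture Note Ser. 332
(2007), 147--177.

\bibitem[Kap]{Kap} M. Kapranov, On the derived categories of coherent sheaves
on some homogeneous spaces, \emph{Invent. Math.} 92 (1988), 479--508.

\bibitem[K1]{K1} N. M. Katz, Larsen's alternative, moments, and the monodromy
of Lefschetz pencils, in \emph{Contributions to automorphic forms, geometry,
and number theory}, Johns Hopkins Univ. Press, 2004, 521--560.

\bibitem[K2]{K2} N. M. Katz, \emph{Moments, monodromy, and perversity: a
Diophantine perspective}, Ann. of Math. Stud. 159, Princeton Univ. Press, 2005.

\bibitem[La]{La} A. Langer, D-affinity and Frobenius morphism on quadrics,
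\emph{Int. Math. Res. Not.} (2008), Art. ID rnm145; arXiv:0707.0915.

\bibitem[Lz]{Lz} R. Lazarsfeld, \emph{Positivity in algebraic geometry. I},
Springer, 2004.

\bibitem[Ma]{Ma} D. Mallory, The tilting property for $F_*^e\O_X$ on Fano
surfaces and threefolds, arXiv:2405.14070.

\bibitem[Ra]{Ra} F. R\c aczka, $D$-affinity of quadrics revisited,
arXiv:2601.13340.

\bibitem[Sa]{Sa} A. Samokhin, A vanishing theorem for differential operators
in positive characteristic, \emph{Transform. Groups} 15 (2010), 227--242.

\end{thebibliography}

\end{document}
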